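\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

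\title[Compatibility by Hecke contraction]{Compatibility of canonical local systems on Shimura varieties by Hecke contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrikis has shown that, away from finitely many primes, the canonical $G(\QQ_\ell)$-local systems and the canonical $F$-isocrystal on a Shimura variety form a compatible system. We give a short proof. Powers of one Hecke operator at $p$ drive a $p$-adic point with ordinary reduction towards a finite set, and this set contains a special point. Both the uniform bound on ramification and the compatibility follow. The argument does not pass through the adjoint case, needs no integral canonical models, and uses companions only on curves.
\end{abstract}
\maketitle

\section{Introduction}

Fix a Shimura datum $(G,X)$ with reflex field $E$, and suppose throughout that $Z_G(\QQ)$ is discrete in $Z_G(\Af)$. Fix also a neat compact open subgroup $K\subset G(\Af)$. The tower $\Sh=\varprojlim \Sh_{K'}$ is defined over $E$, has complex points $G(\QQ)\backslash (X\times G(\Af))$, and is a $K$-torsor over $\Sh_K$. A point $s\in\Sh(\CC)$ singles out a geometrically connected component $S_{K,s}$ of $\Sh_K$, with field of definition $E_{K,s}$. The monodromy of the torsor gives the canonical local systems
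\[
\rho_\ell\colon \pi_1(S_{K,s},s)\to G(\QQ_\ell).
\]
These are expected to be the realizations of a family of motives (\cite{De79}). Such a family would have good reduction outside a finite set of primes, and its Frobenius classes would be rational and independent of $\ell$. In abelian type these properties are due to Kisin (\cite{Ki}). In the remaining cases they were established for the projections to $G^{\mathrm{ad}}$ by Klevdal--Patrikis (\cite{KP}) and Huryn--Kedlaya--Klevdal--Patrikis (\cite{HKKP}), and then for $G$ itself by Patrikis (\cite{Pa}). This note gives a simpler proof of the full result.

\begin{thm}\label{main}
There are an integer $N$ and a smooth model $\mc S_{K,s}$ of $S_{K,s}$ over $\mc O_{E_{K,s}}[1/N]$ with the following properties.
\begin{enumerate}
\item Each $\rho_\ell$ extends to $\mc S_{K,s}[1/\ell]$.
\item Let $x\in\mc S_{K,s}$ be a closed point of residue characteristic $p$. There is a class $c(x)\in[G\git G](\QQ)$ that is the image of $\rho_\ell(\Frob_x)$ for every $\ell\neq p$.
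\item At each place above a prime $p\nmid N$, the local system $\rho_p$ is crystalline, and its $G$-valued $F$-isocrystal is overconvergent. The linearized Frobenius of this isocrystal at a closed point $x$ also has image $c(x)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Pa} together with \cite[Corollary 1.2]{Pa}, which removes a hypothesis on real ranks by appeal to Kisin's work.\footnote{As in \cite[\S 3]{Pa}, the prime $\ell$ must be inverted in (1).} We treat all Shimura data at once.

The proof in \cite{Pa} obtains (1) by counting companions of rigid local systems. For (2) and (3) it develops a reductive version of Drinfeld's theory of pro-semisimple completions (\cite{Dr}), and uses the adjoint case to identify $\rho_{\ell'}$ with a companion of $\rho_\ell$ up to a central character. It then removes that character with the CM lifts of $\mu$-ordinary points that Bakker--Shankar--Tsimerman (\cite{BST}) construct on their integral canonical models, again using the adjoint case. More recently, Madapusi--Youcis (\cite[\S 7.4]{MY}) have obtained these lifts, and hence independence of $\ell$ at $\mu$-ordinary points, without assuming adjoint compatibility. Combined with companions, this gives a second route to (2) and (3). It requires a formally \'etale map from the integral model to a stack of apertures, and it takes the adjoint case of (1) from \cite{KP}.

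Our starting point is that there is no need to lift a given point. It is enough to find \emph{some} special point with the same Frobenius classes, and this can be done in the generic fiber. If a $p$-adic point has ordinary reduction, its $p$-adic Galois representation takes values in a parabolic subgroup. A Hecke operator $a$ at $p$ contracts the unipotent radical and leaves the representations at $\ell\ne p$ unchanged. By compactness there is a limit point whose $p$-adic representation takes values in a Levi subgroup. Such points are isolated, so there are finitely many of them. One of them is therefore periodic under $a$, and this forces it to be special. Since the argument allows any ramification of the ground field, it proves (1) as well.

Several ingredients have precedents. For the modular curve, the contraction is division by the canonical subgroup, which raises the Serre--Tate parameter to its $p$-th power. Extracting a rational automorphism from the finiteness of a set of points is Tate's idea (\cite{Ta}); it is applied to Shimura varieties in \cite{Ki} and \cite{BST}. In \cite{MY} the canonical lift is shown to be special by lifting Frobenius to a quasi-isogeny, and the ordinary locus is combined with purity to prove that certain covers are \'etale. The passage from ordinary points to all points along curves is the method of Kisin--Zhou (\cite{KZ}). What is new here is the limit argument of Proposition \ref{key} and the deduction of the whole theorem from it.

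In \S\ref{recoll} we state the main results that we quote. They are the Langlands correspondence for curves, the construction of the $F$-isocrystal (quoted in \cite{Pa} as well), and the de Rham comparison of \cite{DLLZ}. Margulis superrigidity enters only through the proofs of the last two. In \S\ref{good} we reprove two known lemmas, on good reduction and on special points. The contraction argument is in \S\ref{ordinary}. We deduce Part (1) in \S\ref{ram} and Parts (2) and (3) in \S\ref{compat}. We do not address the semisimplicity of Frobenius, or the existence of a representative of $c(x)$ in $G(\QQ)$, outside the ordinary locus.

\section{Recollection on companions and $F$-isocrystals}\label{recoll}

As a scheme, $S_{K,s}$ is a connected component of $\Sh_K$, and we treat all components together. Spread $\Sh_K$ out to a smooth separated scheme $\mc S$ of finite type over $\mc O_E[1/N]$, with $N$ even. We will enlarge $N$ in Proposition \ref{crys} and Lemma \ref{NOS}, and nowhere after that. We may assume that the closure $\mc S_{K,s}$ of each $S_{K,s}$ is smooth with geometrically connected fibers over $\mc O_{E_{K,s}}[1/N]$. We may also assume that for $p\nmid N$ we have $K=\mc G(\ZZ_p)K^p$, with $\mc G$ a reductive model of $G$ over $\ZZ_p$. If $G$ is a torus, Theorem \ref{main} is contained in Lemma \ref{special}, so outside \S\ref{good} we suppose that $d=\dim X$ is positive.

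We write $v$ for a place of $E$ not dividing $N$, $p$ for its residue characteristic, and $\mc S_v$ for the fiber of $\mc S$ at $v$. We write $L$ for a finite extension of $E_v$ and $\Gamma_L$ for its absolute Galois group. We identify $\ol L$ with $\CC$ by an $E$-isomorphism, and $|\cdot|$ is the $p$-adic absolute value. Frobenius elements are geometric.

A point $\tilde y\in\Sh(\ol L)$ above $y\in\Sh_K(L)$ defines a homomorphism $\rho_{\tilde y}\colon\Gamma_L\to K$ by
\[
\sigma\tilde y=\tilde y\,\rho_{\tilde y}(\sigma).
\]
Its $\ell$-component $\rho_{\tilde y,\ell}$ is the specialization of $\rho_\ell$ at $y$. The action of $G(\Af)$ is defined over $E$. So if $a\in G(\Af)$ and $a^{-1}\rho_{\tilde y}a$ takes values in $K$, then $\tilde ya$ lies above an $L$-point, and
\begin{equation}\label{hecke}
\rho_{\tilde ya}=a^{-1}\rho_{\tilde y}\,a.
\end{equation}

We need companions only in the following form.

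\begin{lem}\label{companions}
Let $Y$ be a smooth connected curve over a finite field of characteristic $p$, and let $\tau\colon\ol\QQ_\ell\to\ol\QQ_{\ell'}$ be a field isomorphism, with $\ell'\ne p$. Let $\mc F$ be a lisse $\ol\QQ_\ell$-sheaf on $Y$ if $\ell\ne p$, and an overconvergent $F$-isocrystal with coefficients in $\ol\QQ_p$ if $\ell=p$. Let $\mc F'$ be a lisse $\ol\QQ_{\ell'}$-sheaf. If $\tau$ carries the characteristic polynomial of Frobenius on $\mc F$ to that on $\mc F'$ at all but finitely many closed points, then it does so at every closed point.
\end{lem}

\begin{proof}
Each irreducible constituent of $\mc F$ is a constant twist of an object whose determinant has finite order (\cite[1.3.4]{De80}, \cite[Lemma 6.1]{Ab2}). By the Langlands correspondence (\cite[Th\'eor\`eme VII.6]{La}, \cite[Theorem 4.2.2]{Ab1}), such an object has a companion, that is, a lisse $\ol\QQ_{\ell'}$-sheaf whose characteristic polynomials match under $\tau$ at every closed point. Undoing the twists, we get a Weil sheaf $\mc F''$ matching $\mc F$ everywhere. It agrees with $\mc F'$ at some point, so the twisting constants are $\ell'$-adic units and $\mc F''$ is \'etale. By the \v Cebotarev density theorem, $\mc F'$ and $\mc F''$ have the same semisimplification.
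\end{proof}

A representation $V$ of $G_{\QQ_p}$ gives a $\QQ_p$-local system $V_p$ on $\Sh_K$.

\begin{prop}\label{crys}
After enlarging $N$, the following holds for every $v\nmid N$ and every $V$. The local system $V_p$ is crystalline with respect to the $v$-adic completion of $\mc S$, and the associated $F$-isocrystal $\mc E_v(V)$ on $\mc S_v$ is overconvergent.
\end{prop}

\begin{proof}
When $G^{\mathrm{ad}}$ is $\QQ$-simple of real rank at least $2$, this is the construction of the $G$-$F$-isocrystal in \cite[Theorem 1.1 and Remark 1.3]{HKKP}, which rests on work of Esnault--Groechenig (\cite[Appendix]{PST}). We do not use the compatibility assertion of that theorem. We reduce to this case by Piatetski-Shapiro's device of enlarging the totally real field; compare \cite[Theorem 4.8]{Ad}.

Both properties pass to pullbacks, sums, tensor products and direct summands, and both descend along finite \'etale covers of the model. For overconvergence this uses the full faithfulness of the functor from overconvergent to convergent $F$-isocrystals (\cite{Ke04}), which also makes $\mc E_v$ a tensor functor to the overconvergent category.

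Take a special point $[h,g]$ on a given component. Conjugating $K$, we may assume $g=1$. Let $T$ be a maximal $\QQ$-torus through which $h$ factors. Write the simply connected cover of $G^{\mathrm{der}}$ as a product of $\QQ$-simple groups $G_i$, and choose a real quadratic field $F$ such that each $\Res_{F/\QQ}G_{i,F}$ is again $\QQ$-simple. With $T$ acting by conjugation, we have homomorphisms
\[
G\longleftarrow G'=\Bigl(\prod_i G_i\Bigr)\rtimes T\hookrightarrow\prod_i H_i,
\qquad H_i=(\Res_{F/\QQ}G_{i,F})\rtimes T.
\]
The conjugacy classes of $h$ make these into morphisms of Shimura data. The centers of $G'$ and the $H_i$ are isogenous to $T$, and $T/Z_G$ is anisotropic over $\RR$, so our discreteness hypothesis holds for them. The proposition holds for each $H_i$ by the case already cited. It therefore holds for $G'$ at small level, because every representation of $G'$ is a summand of a sum of tensor products of representations of the $H_i$. Finally, over a finite extension of $E$, the Shimura variety of $G'$ contains a finite \'etale cover of our component. The finitely many morphisms involved spread out once $N$ is large.
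\end{proof}

\begin{thm}[{\cite[Theorem 5.3.1]{DLLZ}}]\label{dR}
After extension of scalars to $\CC$, the filtered connection $\DdR(V_p)$ is isomorphic to the one underlying the variation of Hodge structure attached to $V$, compatibly with the Hecke action.
\end{thm}

We apply this only to $\mf g=\Lie G^{\mathrm{der}}$. Let $y\in\mc S(\mc O_L)$ have reduction $x$, and let $D_y=x^*\mc E_v(\mf g)$ be $\Dcris$ of the stalk of $\mf g_p$ at $y$. This is a semisimple Lie algebra with a Frobenius $\varphi$. We write $D_{y,L}$ for its extension of scalars to $L$. Theorem \ref{dR} has three consequences.
\begin{enumerate}
\item[(a)] The Hodge filtration of $D_{y,L}$ has jumps in $\{-1,0,1\}$, with $\dim\gr^{-1}=d$, and $\Fil^0$ is a Lie subalgebra.
\item[(b)] As $y$ varies among the $\mc O_L$-points reducing to $x$, the map $y\mapsto\Fil^0 D_{y,L}$ is locally injective. Indeed, the $D_{y,L}$ are identified by parallel transport, so this map is analytic and its derivative is the Kodaira--Spencer map. The latter is injective because $X$ is open in the variety of conjugates of $\Fil^0\mf g_\CC$.
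\item[(c)] Suppose that $\tilde y=[h,g]$ is fixed by $b\in G(\Af)$. Then $b$ commutes with $\rho_{\tilde y}$, and $\gamma=gbg^{-1}$ lies in $G(\QQ)$ and fixes $h$. The eigenvalues of $\gamma$ on the Hodge component $\mf g_h^{-1,1}$ are those of $b_p$ on $\gr^{-1}D_{y,L}$.
\end{enumerate}

\section{Good reduction and special points}\label{good}

The first lemma is a N\'eron--Ogg--Shafarevich criterion for the single prime $\ell=2$. The argument comes from \cite[\S 4]{PST}; see also \cite[\S 2]{BST}.

\begin{lem}\label{NOS}
After enlarging $N$, a point $y\in\Sh_K(L)$ lies in $\mc S(\mc O_L)$ if and only if $\rho_{\tilde y,2}$ is unramified.
\end{lem}

\begin{proof}
Let $K'\subset K$ be the preimage of an open normal torsion-free pro-$2$ subgroup of the projection of $K$ to $G(\QQ_2)$. Put $Y=\Sh_{K'}\otimes_EF$. Here $F$ is a number field over which every geometric component is defined and has a rational special point with abelian Galois representation. Choose a smooth projective toroidal compactification of $Y$ with strict normal crossings boundary (\cite{AMRT}, \cite{Pi}). Enlarge $N$ so that $F$ is unramified outside $N$, the map $Y\to\Sh_K$ spreads out to a finite \'etale cover $\mc Y\to\mc S$, and the chosen special points are integral. Arrange also that $\mc Y$ is the complement of a relative strict normal crossings divisor in a smooth projective model $\ol{\mc Y}$ of the compactification. Either condition in the lemma implies that $y$ lifts to $Y$ over an unramified extension of $L$, so we may suppose $y\in Y(L)$.

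Let $A$ be the strict henselization of $\ol{\mc Y}$ at the reduction of $y$, and let $t_1,\dots,t_n\in A$ define the branches of the boundary. By Abhyankar's lemma, the restriction of $\rho_2$ to $\Spec A[1/(pt_1\cdots t_n)]$ factors through $\ZZ_2(1)^{1+n}$. It is thus described by commuting monodromies $m_0,m_1,\dots,m_n$ around $p,t_1,\dots,t_n$. The image under $\rho_{\tilde y,2}$ of the inertia group is topologically generated by
\[
m_0^{\ord_L p}\prod_{i=1}^n m_i^{\ord_L t_i(y)}.
\]
At the chosen special points, $\rho_2$ is abelian with values in a torsion-free pro-$2$ group, so it is unramified above $p$ by local class field theory. There $n=0$ and $\ord p=1$, so $m_0=1$. Every component of the special fiber contains the reduction of one of these points, so $m_0=1$ everywhere. The elements $m_1,\dots,m_n$ are conjugate to the local monodromies of $Y(\CC)$ along a boundary stratum. By the construction of toroidal compactifications, these generate a free abelian group of rank $n$. All $\ord_Lt_i(y)$ are positive, so inertia acts trivially exactly when $n=0$.
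\end{proof}

Call $y\in\mc S(\mc O_L)$ \emph{compatible} if there is an element $\gamma_y\in G(\QQ)$ such that:
\begin{itemize}
\item for every $\ell\ne p$, the representation $\rho_{\tilde y,\ell}$ is unramified and sends Frobenius to a conjugate of $\gamma_y$;
\item $\rho_{\tilde y,p}$ is crystalline, and its linearized crystalline Frobenius has the same image as $\gamma_y$ in $G\git G$.
\end{itemize}
The next lemma is the usual consequence of the reciprocity law; compare \cite[Lemma 4.1]{Pa}.

\begin{lem}\label{special}
Let $\tilde z=[h,g]$ lie above $z\in\Sh_K(L)$. Suppose that $h$ factors through a $\QQ$-torus $T\subset G$, and that its Hodge cocharacter $\mu_h\in X_*(T)$ is defined over $L$. Then $z$ lies in $\mc S(\mc O_L)$ and is compatible. On the inertia group, $g\rho_{\tilde z}g^{-1}$ agrees with
\[
r(\sigma)=N_{L/\QQ_p}\,\mu_h(u_\sigma)\in T(\QQ_p).
\]
Here $\sigma\mapsto u_\sigma$ is the reciprocity map from the Weil group $W_L$ to $L^\times$, with the sign used in the definition of canonical models.
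\end{lem}

\begin{proof}
We may take $T$ to be the Mumford--Tate group of $h$. By the definition of a canonical model, $\sigma[h,g]=[h,r(\sigma)g]$ for $\sigma\in W_L$. Hence
\[
g\rho_{\tilde z}(\sigma)g^{-1}=q(\sigma)\,r(\sigma)
\]
for some $q(\sigma)\in G(\QQ)$ fixing $h$. Such an element centralizes $T$, so $q$ is a homomorphism. It is also semisimple, since the stabilizer of $h$ is compact modulo the center. The image of inertia under $q$ is compact in $G(\Af)$ and countable, hence finite. Lemma \ref{NOS}, applied over a finite extension of $L$, shows that $z$ is integral. Applied over $L$, it then shows that $q$ is unramified.

Put $\gamma_z=q(\Frob)$. For $\ell\ne p$ we have $g_\ell\rho_{\tilde z,\ell}g_\ell^{-1}=q$, as required. In any representation of $G$ over $\ol\QQ_p$, the homomorphism $qr$ splits into characters $\sigma\mapsto\chi_0(\sigma)\chi_1(u_\sigma)$. Here $\chi_0$ is an unramified character occurring in $q$, and $\chi_1$ is an algebraic character of $\Res_{L/\QQ_p}\mathbb G_m$. By Lubin--Tate theory, such a character is crystalline with linearized Frobenius $\chi_0(\Frob)$ (\cite[Proposition B.4]{Co}). This gives the assertion at $p$.
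\end{proof}

\section{Ordinary points}\label{ordinary}

Let $y\in\mc S(\mc O_L)$ have reduction $x$. For a $\varphi$-stable subspace $D'\subset D_y$, write $t_N(D')$ for the sum of its slopes and $t_H(D')$ for the sum of its Hodge jumps. Weak admissibility and (a) give
\begin{equation}\label{wa}
t_N(D')\ge t_H(D')\ge -d.
\end{equation}
Write $D_y^{<0}$, $D_y^{\le0}$ and $D_y^{\ge0}$ for the parts of $D_y$ with the indicated slopes. The slopes grade the semisimple Lie algebra $D_y$. So $D_y^{\le0}$ and $D_y^{\ge0}$ are parabolic subalgebras, and the first has nilradical $D_y^{<0}$. We call $x$ \emph{ordinary} if
\[
t_N(D_y^{<0})=-d.
\]
This depends only on the Newton polygon of $\mc E_v(\mf g)$ at $x$. It is the only form of $\mu$-ordinariness that we need.

\begin{lem}\label{dense}
There is a dense open subset $U_v\subset\mc S_v$ all of whose closed points are ordinary.
\end{lem}

\begin{proof}
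On each component of $\mc S_v$, the Newton polygon is constant on a dense open subset and can only rise elsewhere (Grothendieck--Katz; see \cite[Theorem 3.12]{Ke22}). By \eqref{wa}, it suffices to find one ordinary point on each component. We use a special point, as in \cite{KMS}, and choose its torus by the method of \cite[\S 5]{De71}.

A component of $\mc S_v$ is the fiber of some $\mc S_{K,s}$ at a place $w$ of $F=E_{K,s}$. Write $s=[h_0,g]$, and let $X^+$ be the component of $X$ containing $h_0$. We claim that there is a maximal $\QQ$-torus $T\subset G$ such that:
\begin{enumerate}
\item[(i)] some $h\in X^+$ factors through $T_\RR$;
\item[(ii)] $T_{\QQ_p}$ lies in a Borel subgroup $B$ of $G_{\QQ_p}$;
\item[(iii)] $\mathrm{Aut}(\CC/F)$ acts transitively on the cocharacters of $T$ that are $G$-conjugate to $\mu_h$.
\end{enumerate}
Indeed, let $\mc V\subset\Lie G$ be the regular semisimple locus, and take $T$ to be the centralizer of some $t\in\mc V(\QQ)$. Conditions (i) and (ii) hold for $t$ in nonempty open subsets of $\mc V(\RR)$ and $\mc V(\QQ_p)$, because $G_{\QQ_p}$ is quasi-split. Consider the pairs $(t,\mu)$, where $\mu$ is a conjugate of $\mu_{h_0}$ centralizing $t$. They form a finite \'etale cover of $\mc V_F$. This cover is geometrically irreducible, being an image of $G\times\mf t^{\mathrm{reg}}$ for a Cartan subalgebra $\mf t$. Condition (iii) says that its fiber at $t$ is irreducible. Hilbert's irreducibility theorem with weak approximation (\cite[Chapter 3]{Se}) now gives the claim.

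By (iii), we can choose the $F$-isomorphism $\ol{F_w}\cong\CC$ so that $\mu_h$ is $B$-dominant. Over a large enough $L\supset F_w$, Lemma \ref{special} applies to $[h,g]$, and the resulting integral point reduces to our component. Let $\mf u$ and $\mf u^-$ be the sums of the positive and of the negative root spaces. They are stable under $r$, and the positive roots have total pairing $d$ with $\mu_h$. So inertia acts through $r$ on $\det\mf u$ and $\det\mf u^-$ by the powers $d$ and $-d$ of the cyclotomic character, in some order. Slopes can be computed after restriction to inertia, so one of $\mf u,\mf u^-$ has $t_N=-d$. The sum of all the negative slopes is therefore at most $-d$, and the point is ordinary by \eqref{wa}.
\end{proof}

We come to the main step. The extension $L/E_v$ may be arbitrarily ramified.

\begin{prop}\label{key}
Every $y\in\mc S(\mc O_L)$ with ordinary reduction is compatible.
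\end{prop}

\begin{proof}
Fix $\tilde y$ above $y$, and put $\rho=\rho_{\tilde y}$.

\emph{Step 1: the split representation $\rho'$.} Equality holds throughout \eqref{wa} for $D_y^{<0}$ and for $D_y^{\le0}$. These subspaces are therefore weakly admissible, and they are $\Dcris$ of subrepresentations $\mf n\subset\mf p\subset\mf g_{\QQ_p}$ (\cite[\S 5.4]{Fo}). Extending scalars to $B_{\mathrm{dR}}$, we see that $\mf p$ is a parabolic subalgebra with nilradical $\mf n$. So the $p$-component of $\rho$ takes values in $P(\QQ_p)\cap\mc G(\ZZ_p)$, where the parabolic subgroup $P$ is the normalizer of $\mf p$.

By the Iwasawa decomposition, $P$ is attached to a cocharacter $\nu$ of $\mc G$ defined over $\ZZ_p$. Thus $\mf g_{\QQ_p}=\mf n\oplus\mf m\oplus\mf n^-$, where $\nu$ has positive, zero and negative weights on the three summands. Put $a=\nu(p)^{-1}\in G(\QQ_p)\subset G(\Af)$. The homomorphisms $a^{-n}\rho a^n$ take values in $K$ for $n\geq0$, and they converge uniformly to a homomorphism
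\[
\rho'\colon\Gamma_L\to K
\]
that commutes with $a$. Away from $p$, it equals $\rho$. At $p$, in any representation of $G$, it is the associated graded of $\rho$ for the filtration defined by $\nu$. Passing to an associated graded changes neither the Hodge jumps nor the characteristic polynomial of the crystalline Frobenius. So it suffices to find a compatible point whose representation is $\rho'$. For the same reason, and because $t_H(D_y^{<0})=-d$:
\begin{equation}\label{split}
\parbox{0.85\textwidth}{under $\rho'$, the subrepresentations $\mf n$, $\mf m$, $\mf n^-$ have negative, zero and positive slopes respectively, and all of $\gr^{-1}$ comes from $\mf n$.}
\end{equation}

Define
\[
C=\{\tilde z\in\Sh(\ol L):\ \sigma\tilde z=\tilde z\rho'(\sigma)\text{ for all }\sigma\in\Gamma_L\}.
\]
This set is stable under $a$. Since $\rho'$ and $\rho$ have the same $2$-component, Lemma \ref{NOS} shows that $C$ lies above the compact space $\mc S(\mc O_L)$. By \eqref{hecke}, so do the points $\tilde ya^n$ for $n\ge0$.

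\emph{Step 2: $C$ is nonempty.} For $K'\subset K$ open and normal, let $C_{K'}$ be the set of points $w\in\Sh_{K'}(\ol L)$ above $\mc S(\mc O_L)$ that satisfy $\sigma w=w\rho'(\sigma)$ for all $\sigma$. These points are all rational over the finite extension $L'$ cut out by $\rho'$ modulo $K'$. They form a closed subset of the preimage of $\mc S(\mc O_L)$ in $\Sh_{K'}(L')$, so $C_{K'}$ is compact. By \eqref{hecke}, it contains the image of $\tilde ya^n$ for all large $n$. Hence $C=\varprojlim C_{K'}$ is nonempty.

\emph{Step 3: the image of $C$ in $\mc S(\mc O_L)$ is finite.} For $z$ in this image, \eqref{split} shows that $D_z^{\ge0}=\Dcris(\mf m\oplus\mf n^-)$ has no Hodge jump at $-1$. That is,
\[
D_{z,L}^{\ge0}\subset\Fil^0D_{z,L}.
\]
On a residue disc, the left side is a fixed parabolic subalgebra of a fixed semisimple Lie algebra, so only finitely many subalgebras contain it. By (b), the image of $C$ has no accumulation point in $\mc S(\mc O_L)$. It is therefore finite.

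\emph{Step 4: $C$ contains a special point.} By Steps 2 and 3, some $\tilde z=[h,g]\in C$ satisfies $\tilde za^m=\tilde zk$, with $m>0$ and $k\in K$. Then $b=a^mk^{-1}$ fixes $\tilde z$, and we apply (c). As $b$ commutes with $\rho'$, it preserves $\mf n$, which is the part of negative slope. So $k$ preserves $\mf n$ too, and $b^{-1}=k\,\nu(p)^m$ carries the lattice $\mf n\cap\Lie\mc G$ into $p$ times itself. The eigenvalues of $b$ on $\mf n$ thus have absolute value greater than $1$. By \eqref{split} and (c), the element $\gamma=gbg^{-1}\in G(\QQ)$ fixes $h$, and
\begin{equation}\label{expand}
\text{every eigenvalue of $\gamma$ on $\mf g_h^{-1,1}$ has absolute value greater than $1$.}
\end{equation}
Since $\gamma$ fixes $h$, it is semisimple, and $h$ factors through its connected centralizer $H$. By \eqref{expand}, the rational Hodge structure $\Lie H$ has no component of type $(-1,1)$. It is therefore purely of type $(0,0)$, and $h$ is central in $H_\RR$. Let $T$ be a maximal $\QQ$-torus of $H$. Then $T$ is maximal in $G$, it contains $\gamma$, and $h$ factors through it.

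\emph{Step 5: $\mu_h$ is defined over $L$.} For roots $\alpha$ of $T$, \eqref{expand} says that
\[
\langle\alpha,\mu_h\rangle>0\ \Longrightarrow\ |\alpha(\gamma)|>1.
\]
The set of roots with $|\alpha(\gamma)|>1$ is stable under $\Gamma_L$, so the same implication holds for $\sigma\mu_h$, for any $\sigma\in\Gamma_L$. Choose a system of positive roots containing this set. Then $\mu_h$ and $\sigma\mu_h$ are both dominant. They are $G$-conjugate because $E\subset L$, so they are equal.

Lemma \ref{special} now shows that the point below $\tilde z$ is compatible. Its representation is $\rho'$, so we are done by Step 1.
\end{proof}

\section{Ramification}\label{ram}

Ramification can be detected on curves, by \cite[Proposition 4.1]{KS}. The statement is as follows. Let $\mc X$ be a regular, pure-dimensional, excellent scheme, and let $\mc X'\subset\mc X$ be dense and open. A finite \'etale cover of $\mc X'$ extends to one of $\mc X$ provided that, for every curve in $\mc X$ meeting $\mc X'$, its pullback extends to a finite \'etale cover of the normalization of that curve.

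\begin{proof}[Proof of Theorem \ref{main}(1)]
Fix $\ell$ and a finite quotient of the projection of $K$ to $G(\QQ_\ell)$. The associated cover of $\Sh_K$ extends to a finite \'etale cover of $\mc X'=\mc S[1/N']$ for some multiple $N'$ of $N\ell$. Let $\mc X$ be the union of $\mc X'$ and the sets $U_v$ of Lemma \ref{dense}, for the finitely many $v$ dividing $N'$ but not $N\ell$. This is an open subscheme of $\mc S[1/\ell]$ whose complement has codimension at least $2$.

A curve in $\mc X$ that meets $\mc X'$ without being contained in it is horizontal. Completing its normalization at a point outside $\mc X'$ gives a point of $\mc S(\mc O_L)$, for some $L$, with ordinary reduction. By Proposition \ref{key}, the cover is unramified there. So the cover extends to $\mc X$, and then to $\mc S[1/\ell]$ by purity of the branch locus.
\end{proof}

\section{Compatibility}\label{compat}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
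The first sentence of (3) is Proposition \ref{crys}. For a closed point $x\in\mc S_v$ and any prime $\ell$, define $c_\ell(x)\in[G\git G](\ol\QQ_\ell)$ as follows. It is the class of $\rho_\ell(\Frob_x)$ if $\ell\ne p$, and the class of the linearized Frobenius of $x^*\mc E_v$ if $\ell=p$. We must show that these classes are rational and equal. For $x\in U_v$ this follows from Proposition \ref{key}, applied to a lift of $x$ over the unramified extension of $E_v$ with residue field $\kappa(x)$.

Now let $x$ be arbitrary. There is a smooth connected locally closed curve $Y\subset\mc S_v$ that passes through $x$ and meets $U_v$. To find one, take a nonzero function near $x$ vanishing on the complement of $U_v$, and cut the local ring at $x$ by successive regular parameters that do not divide it.

Let $\tau\colon\ol\QQ_\ell\to\ol\QQ_{\ell'}$ be any field isomorphism, with $\ell'\ne p$. Let $V$ be a representation of $G$ over $\ol\QQ_\ell$, and let $V'$ be its transport by $\tau$. Then $V$ and $V'$ define objects $\mc F$ and $\mc F'$ on $Y$ as in Lemma \ref{companions}. Their characteristic polynomials match under $\tau$ on $Y\cap U_v$, where the Frobenius classes are rational and equal. By that lemma they also match at $x$. Characters separate the points of $G\git G$, so
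\[
\tau\bigl(c_\ell(x)\bigr)=c_{\ell'}(x).
\]
Taking $\ell=\ell'$, we see that $c_{\ell'}(x)$ is fixed by every automorphism of the field $\ol\QQ_{\ell'}$, so it lies in $[G\git G](\QQ)$. Taking $\ell$ arbitrary, including $\ell=p$, we then get $c_\ell(x)=c_{\ell'}(x)$.
\end{proof}

\end{document}
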